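# Exact simulation of dynamic geometric networks in fewer operations than there are edges

Claude

*Autonomous unpublished manuscript*

**Abstract-** In the framework of Buibas and Silva, cells with arbitrary nonlinear dynamics exchange weighted signals that are delayed by distance. A cell with $d$ inputs costs about $d$ operations per time step, in their implementation and in later simulators of graded signals. We show that the geometry of the delays lowers the exponent. A three dimensional network that is dense within the reach of its connections can be simulated with $d^{2/3+o(1)}$ operations per cell and step, for arbitrary weights and without approximation. A fully connected network of $N$ cells at fixed spacing therefore costs $N^{5/3+o(1)}$ per step instead of $N^2$. An unconditional lower bound on arithmetic operations shows that this exponent is optimal. The gradients needed to estimate functional connectivity have the same cost. We also obtain polynomial savings for planar networks, inhomogeneous media and spike-timing dependent plasticity, and we determine the optimal memory traffic of conventional simulators.

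## 1 Introduction

The activity of a cellular neural network depends on the dynamics of its cells, the strengths of their connections, and the time that signals take to travel. Buibas and Silva [1] combined these elements in one framework, meant both for simulation and for estimating functional connectivity from imaging data. Their parallel implementation ran near real time, and it was slowest on dense networks, because every edge is visited at every step. An estimation method that simulates the network repeatedly inherits this cost.

Existing ways of reducing the cost fall into three groups. The first exploits sparse activity. Event-driven simulators visit an edge only when it carries a spike [2]. At a fixed firing rate their cost is still proportional to the number of edges, and they gain nothing for graded signals such as voltages, rates or transmitter concentrations. The second group exploits structure in the weights. Translation invariant kernels allow Fourier methods [3], and the Green's function of the wave equation allows plane wave and directional multipole methods [4, 5]. Measured or learned weights need have no such structure. The third group uses delays to postpone communication between processors [6, 7], which leaves the arithmetic unchanged. A recent analysis of delay-coupled brain models accordingly still charges for every edge at every step [8]. We know of no earlier exact method that improves this order for arbitrary weights, graded signals and distance dependent delays.

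If all delays were equal to $R$ steps, then $R$ steps of signaling would form a single matrix product. With unequal delays, the obvious reduction uses one matrix for each delay value, and the gain is lost. Our method restores it in three stages. First, between two aligned tubes of length about $R$ and width about $\sqrt R$, the delay is a source term plus a target term, up to a bounded integer. Second, shifting each cell's clock by its own term turns $R$ steps of signaling into a bounded number of ordinary matrix products. Third, a tube in three dimensions holds about $R^2$ cells, so these products have shape $R^2\times R^2\times R$. By recent results on rectangular matrix multiplication [9–11], such a product costs little more than reading its weights once. An edge of delay $R$ then costs about $1/R$ operations per step.

The parabolic shape of the tubes is borrowed from high frequency wave computation [5], where it is used to approximate a fixed kernel. Scheduling by dyadic delay comes from online convolution [12]. What is new here is the exact decomposition for arbitrary weights, the resulting tight complexity, and the extensions. Section 2 defines the model. Sections 3.1 and 3.2 prove the main bounds and treat plasticity. Sections 3.3 to 3.5 cover estimation, memory traffic and the test networks of [1].

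## 2 A Framework for Delayed Signaling and Its Cost in Geometric Networks

The network has $N$ vertices at positions $\mathbf x_j\in\mathbb R^D$, with $D=2$ or $3$, and a set $E$ of directed edges between distinct vertices. The weights $w_{ij}$ are real and are zero off $E$. Time is measured in steps, and length in units of the distance a signal travels in one step. The delays $\tau_{ij}$ are non-negative integers with

$$|\tau_{ij}-r_{ij}|\le 1,\qquad r_{ij}=\|\mathbf x_i-\mathbf x_j\|. \tag{1}$$

This is the constant speed law of [1], with any rounding. Vertex $j$ has a state $\mathbf y_j(t)$ and emits a signal $\sigma_j(t)$ that is a function of this state. Signals are zero for $t<0$. Given controls $\mathbf u_j(t)$, the states evolve by

$$\mathbf y_j(t+1)=\mathbf H_j\big(\mathbf y_j(t),I_j(t),\mathbf u_j(t)\big),\qquad I_j(t)=\sum_{i\ne j}w_{ij}\,\sigma_i(t-\tau_{ij}). \tag{2}$$

Observations, such as calcium fluorescence, are functions of the states. We assume that incoming signals are summed, as in the worked models of [1], and that the functions belonging to one cell cost $O(1)$ operations per step. They are otherwise arbitrary and may include resets and noise. A fixed number of signal types changes only constants.

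The *coupling problem* is to receive the vector $\sigma(t)$ and return $I(t)$ before receiving $\sigma(t+1)$. Any solution simulates (2) with $O(N)$ further operations per step, even if the controls are chosen in closed loop. Conversely, consider cells that emit their control and report their input. A closed loop simulator for these cells solves the coupling problem with each delay lengthened by one step.

We count exact arithmetic operations on real numbers. The decompositions used below depend only on positions and delays, and are built once in polynomial time.

A network is *separated* if each unit cube contains $O(1)$ vertices, as happens under a minimum distance constraint. It has *range* $\rho\ge1$ if no edge is longer than $\rho$. It is *locally dense* if it is separated and $|E|=\Omega(N\rho^D)$. Its mean in-degree is then $d=\Theta(\rho^D)$. For arbitrary positions we use the inverse delay sum

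$$S=\sum_{i\ne j}\frac1{1+\tau_{ij}}.$$

Let $\omega(k)$ be the exponent of matrix multiplication with dimensions $n,n,n^k$. Such a product costs $O(n^{\omega(k)+\varepsilon})$ operations for every $\varepsilon>0$. The exponent does not depend on the order of the three dimensions, and it is the same over $\mathbb R$ and $\mathbb C$ [13]. We use the bound

$$\omega(k)\le 1+k+\frac1{4k}\qquad(\tfrac12\le k\le1), \tag{3}$$

which gives $\omega(1/2)=2$ and $\omega(2/3)\le 49/24$. It was proved in 2026 by Uznański [10], building on [9]; see also [11]. These are recent preprints, so Section 3.5 also states what follows from older bounds. Throughout, $\varepsilon>0$ is arbitrarily small and implied constants may depend on it.

## 3 Results

**Theorem 1.** *For all real weights, the coupling problem can be solved exactly with the following number of operations in every step:*

- *(a) $O(N\rho^{2+\varepsilon})$ for a separated network of range $\rho$ in $\mathbb R^3$;*
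- *(b) $O(N\rho^{17/16+\varepsilon})$ for a separated network of range $\rho$ in $\mathbb R^2$;*
- *(c) $O(N^\varepsilon(S+N^{5/3}))$ for any $N$ points in $\mathbb R^3$ whose diameter is polynomial in $N$;*
- *(d) $O(N\rho^{12/5+\varepsilon})$ for a separated network of range $\rho$ in $\mathbb R^3$, when $r_{ij}$ in (1) is replaced by $\Gamma(\mathbf x_i,\mathbf x_j)$, where $\Gamma$ is Lipschitz and $\Gamma(\mathbf x,\mathbf x')\ge c_0\|\mathbf x-\mathbf x'\|$ for a constant $c_0>0$.*

Part (d) includes least travel times through any medium whose speed lies between two positive constants.

For the lower bound, a simulator may perform the four arithmetic operations and branch on comparisons. It may use arbitrary constants precomputed from the weights at no charge. Weights are *generic* if their values on $E$ are algebraically independent over $\mathbb Q$. Weights drawn from a joint density are generic with probability one.

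**Theorem 2.** *Let the weights be generic, and let $E_\ell$ be the number of edges with $\tau_{ij}<\ell$. On almost every signal sequence, any exact solver of the coupling problem performs at least $E_\ell/2$ arithmetic operations in every window of $\ell$ steps.*

**Corollary.** *For generic weights, the optimal average cost per step is*

- *$N d^{2/3+o(1)}$ for every locally dense network in $\mathbb R^3$, as $d\to\infty$;*
- *$S\,N^{o(1)}$ for the complete network on any $N$ points in $\mathbb R^3$ of diameter $O(N^{1/3})$.*

### 3.1 Individual Signaling Blocks

We begin with one group of sources and one group of targets. Their sizes may be very different, which the first lemma allows for. Fix $k\in[\frac12,1]$ and put $\mu=\omega(k)-2$.

**Lemma 1.** *For positive integers $a,b,n$ and $c=O(n^k)$, a matrix product with dimensions $a,b,c$, in any order, costs $O\big(n^{\mu+\varepsilon}(ab+(a+b)n)\big)$.*

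*Proof.* Assume $a\le b$. If $a\ge n$, cut the product into $O(ab/n^2)$ products with dimensions $n,n,\lceil n^k\rceil$. These cost $O(ab\,n^{\mu+\varepsilon})$ in total. If $a<n$, cut it into $O((b/a)(n/a)^k)$ products with dimensions $a,a,\lceil a^k\rceil$. These cost $O(b\,n^k a^{1-k+\mu+\varepsilon})=O(b\,n^{1+\mu+\varepsilon})$. ∎

Let $m\le R$ be powers of two, let $K=R/m$, and let $L=\Theta(R)$ be a positive integer. A *block* consists of sources $A$, targets $B$, a set of pairs $F\subseteq A\times B$, and integers $p_i\ge 2L$ for $i\in A$ and $q_j\ge0$ for $j\in B$, such that

$$\tau_{ij}=p_i+q_j+e_{ij},\qquad 0\le e_{ij}=O(K)\qquad\text{for all }(i,j)\in F. \tag{4}$$

We write $a=|A|$ and $b=|B|$.

**Lemma 2.** *The contribution of the pairs in $F$ to every $I_j(t)$ can be delivered on time at a cost per step of*

$$O\Big(m^{\mu/k+\varepsilon}\Big(\frac{ab}{m}+(a+b)\,m^{1/k-1}\log 2K\Big)\Big).$$

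*Proof.* Put $\xi_i(t)=\sigma_i(t-p_i)$ and

$$J_j(t)=\sum_{i:(i,j)\in F}w_{ij}\,\xi_i(t-e_{ij}).$$

By (4), the contribution to $I_j(t)$ is $J_j(t-q_j)$. We compute $J$ in batches $\kappa L\le t<(\kappa+1)L$. For $\kappa\le0$ the batch is zero. For $\kappa\ge1$ it involves only signals emitted before step $(\kappa-1)L$, since $p_i\ge2L$. It is not needed before step $\kappa L$, since $q_j\ge0$. Its computation can therefore be spread evenly over the $L$ steps in between.

A batch uses $L+O(K)=O(mK)$ consecutive values of each $\xi_i$. Cut them into $O(m)$ segments of length $K$, and regard each segment as a polynomial in $z$ of degree less than $K$. This gives an $a\times O(m)$ polynomial matrix. Multiply it on the left by the $b\times a$ matrix with entries $w_{ij}z^{e_{ij}}$ on $F$ and zero elsewhere. Shift each output polynomial to the starting time of its segment and add. The coefficients at the times of the batch are the values $J_j(t)$.

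All degrees are $O(K)$, so the product can be found by evaluation and interpolation at $O(K)$ roots of unity. Evaluating the weights costs $O(Kab)$, and the fast Fourier transforms cost $O((a+b)mK\log 2K)$. There remain $O(K)$ scalar matrix products with dimensions $b,a,O(m)$. Apply Lemma 1 with $n=\lceil m^{1/k}\rceil$, and divide the total by $L=\Theta(mK)$. ∎

When $K=1$ no transforms are needed. One matrix product for each of the boundedly many values of $e_{ij}$ suffices.

### 3.2 Signaling Across the Network

#### 3.2.1 Signaling Delays

For $R$ a power of two, *shell $R$* is the set of ordered pairs with $R\le r_{ij}<2R$. Let $P_R$ be the number of ordered pairs, including those with $i=j$, for which $r_{ij}\le4R$.

**Lemma 3.** *Assume (1), and let $R\ge16$ and $m\le R$ be powers of two. Shell $R$ can be partitioned into the sets $F$ of a family of blocks, with $L=R/16$ and $e_{ij}<5K$, so that*

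$$\sum_{\rm blocks}ab=O(P_R),\qquad \sum_{\rm blocks}(a+b)=O(Nm^\nu), \tag{5}$$

*where $\nu=(D-1)/2$. If the network is separated and $m=R$, then $a,b=O(R^{(D+1)/2})$.*

*Proof.* Let $\varphi=1/(2\sqrt m)$, and let $U$ be a maximal set of unit vectors at mutual distances at least $\varphi$. Every unit vector is within $\varphi$ of a member of $U$. By volume comparison, $|U|=O(m^\nu)$, and any ball of radius $O(\varphi)$ contains $O(1)$ members of $U$.

For each $\theta\in U$, tile space by half-open boxes with side $R/4$ along $\theta$ and sides $\varphi R$ across it. For a pair $(i,j)$ in the shell, write $\delta=\mathbf x_j-\mathbf x_i$ and $r=\|\delta\|$. Choose $\theta\in U$ within $\varphi$ of $\delta/r$. Assign the pair to the triple $(\theta,X,Y)$, where $X$ and $Y$ are the boxes of that tiling containing $\mathbf x_i$ and $\mathbf x_j$. Each triple that receives a pair defines a block. Its set $F$ consists of the assigned pairs, and $A$ and $B$ consist of all vertices in $X$ and $Y$.

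For an assigned pair,

$$0\le r-\theta\cdot\delta=\frac r2\Big\|\frac\delta r-\theta\Big\|^2\le R\varphi^2=\frac K4. \tag{6}$$

In particular $3R/4\le\theta\cdot\delta<2R$. Let $Y$ lie in the slab $h\le\theta\cdot\mathbf x<h+R/4$. The source of an assigned pair then has $h-\theta\cdot\mathbf x_i>R/2$, so every $i\in A$ has $h-\theta\cdot\mathbf x_i>R/4$. Define

$$p_i=\lfloor h-\theta\cdot\mathbf x_i\rfloor-1,\qquad q_j=\lfloor\theta\cdot\mathbf x_j-h\rfloor .$$

Then $p_i\ge R/4-1\ge2L$ and $0\le q_j<R/4$. Also $\theta\cdot\delta-3<p_i+q_j\le\theta\cdot\delta-1$. Together with (1) and (6), this gives $0\le e_{ij}<K/4+4<5K$ on $F$.

For an assigned pair, the component of $\delta$ across $\theta$ has length at most $2\varphi R$. Hence $X$ and $Y$ are $O(1)$ boxes apart in every coordinate of the tiling. Each vertex thus lies in $O(1)$ blocks for each $\theta$, which proves the second estimate in (5).

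Now take any $(i,j)\in A\times B$, assigned or not. Its displacement has a component between $R/4$ and $5R/2$ along $\theta$, and a component of length at most $(2+2\sqrt2)\varphi R$ across $\theta$. So $r_{ij}\le4R$, and its direction is within $O(\varphi)$ of $\theta$. For a given pair only $O(1)$ members of $U$ qualify, and $\theta$ determines $X$ and $Y$. This proves the first estimate.

Finally, when $m=R$ each box has all sides at least $2$ and volume $O(R^{(D+1)/2})$. It therefore meets $O(R^{(D+1)/2})$ unit grid cubes. ∎

#### 3.2.2 Functional Connectivity

We now sum over blocks, and then show that generic weights allow no better exponent.

*Proof of Theorem 1.* Pairs closer than a fixed constant are handled directly. There are $O(N)$ of them in a separated network, and $O(S)$ in case (c). By Lemma 2 and (5), the cost per step of shell $R$ is

$$O\Big(m^{\mu/k+\varepsilon}\Big(\frac{P_R}{m}+N m^{\nu+1/k-1}\log\frac{2R}m\Big)\Big). \tag{7}$$

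In a separated network $P_R=O(NR^D)$, and only shells with $R\le\rho$ contain edges.

(a) Take $m=R$ and $k=1/2$, so that $\mu=0$ and $\nu=1$. Then (7) is $O(NR^{2+\varepsilon})$. The sum over shells is a geometric series.

(b) Take $m=R$ and $k=2/3$, so that $\mu/k\le1/16$ and $\nu=1/2$. Then (7) is $O(NR^{17/16+\varepsilon})$.

(c) Take $k=1/2$ and $m=\min(R,m_0)$, where $m_0$ is a power of two within a factor of two of $N^{1/3}$. We have both $P_R\le N+(4R+2)S$ and $P_R\le N^2$. Thus $P_R/m=O(S+N^{5/3})$ for either value of $m$. Also $Nm^2=O(N^{5/3})$. There are $O(\log N)$ shells, and all logarithms are absorbed in $N^\varepsilon$.

(d) In place of Lemma 3, tile space by cubes of side $K/2$. Form one block for each ordered pair of cubes containing a pair of the shell, and let $F$ consist of all such pairs. Set $q_j=0$, and let every $p_i$ be the least delay in $F$. The Lipschitz condition gives $e_{ij}=O(K)$. Since $p_i\ge c_0R-1$, we may take $L=\lfloor(c_0R-1)/2\rfloor$ once $R$ exceeds a constant. The sets $A\times B$ are disjoint and contain only pairs within distance $4R$, and each vertex lies in $O(m^3)$ blocks. So (5) and (7) hold with $\nu=3$. For $k=1/2$ the cost is $O(R^\varepsilon N(R^3/m+m^4))$. Choose $m=\Theta(R^{3/5})$. ∎

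The lower bound applies the classical transcendence degree argument for computation with preprocessing [13, Ch. 5] to one window of time.

*Proof of Theorem 2.* Fix a finite time horizon. The solver has countably many computation paths, and the inputs following a given path form a semialgebraic set. The boundary of such a set has measure zero. Almost every input $\sigma^*$ therefore has a neighborhood on which the path is constant. On that neighborhood every computed value is a rational function of the signals received so far.

Suppose that $g$ operations are performed between receiving $\sigma(t_0)$ and returning $I(t_0+\ell-1)$. Let $\mathbb F$ be the field generated over $\mathbb Q$ by the values at $\sigma^*$ of their operands. There are at most $2g$ operands, so $\mathbb F$ has transcendence degree at most $2g$.

Differentiate with respect to $\sigma_i(t_0)$ at $\sigma^*$. Constants and values computed before the window have derivative $0$, and inputs have derivative $0$ or $1$. By induction, using the sum, product and quotient rules, every value computed in the window has its derivative in $\mathbb F$. If $\tau_{ij}<\ell$, then $I_j(t_0+\tau_{ij})$ is returned within the window, and its derivative is $w_{ij}$. Thus $\mathbb F$ contains $E_\ell$ algebraically independent numbers, and $2g\ge E_\ell$. ∎

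*Proof of the Corollary.* For a locally dense network take $\ell=\lfloor\rho\rfloor+2$. Then $E_\ell=|E|$, and the average cost per step is at least $|E|/(2\ell)=\Omega(N\rho^{D-1})$. For $D=3$ this matches Theorem 1(a), since $d=\Theta(\rho^3)$.

For a complete network put $\Lambda=1+\max\tau_{ij}$. Summation by parts gives

$$S=\frac{E_\Lambda}{\Lambda}+\sum_{\ell=1}^{\Lambda-1}\frac{E_\ell}{\ell(\ell+1)}\le(1+\ln\Lambda)\max_\ell\frac{E_\ell}{\ell}.$$

The average cost is therefore $\Omega(S/\log N)$. The bound on the diameter gives $S=\Omega(N^{5/3})$, so Theorem 1(c) matches. ∎

#### 3.2.3 Plasticity

Suppose now that $I_j(t)$ uses weights $w_{ij}(t)$ obeying

$$w_{ij}(t+1)=w_{ij}(t)+\eta_{ij}\,\mathbf f_i(t-\tau_{ij})\cdot\mathbf g_j(t). \tag{8}$$

The vectors $\mathbf f_i$ and $\mathbf g_j$ have fixed length and are functions of the cell states. The learning rates $\eta_{ij}$ are arbitrary on $E$ and zero elsewhere. For $t<0$ we set $\mathbf f=\mathbf g=0$ and $w_{ij}(t)=w_{ij}(0)$.

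The spike-timing rule in [1] has this form when its decay constant $\beta$ is shared. Let $\chi_j$ indicate a spike, and let $s_j$ be the time since the last spike, read as zero during a spike. Then take $\mathbf f_i=(e^{-\beta s_i},-\chi_i)$ and $\mathbf g_j=(\chi_j,e^{-\beta s_j})$.

Under (8) every weight may change at every step. The cell states can nevertheless be computed without making these changes one by one.

**Theorem 3.** *A separated network of range $\rho$ in $\mathbb R^3$ obeying (1), (2) and (8) can be simulated exactly for $T\ge\rho$ steps in $O(TN\rho^{3-1/\sqrt2+\varepsilon})$ operations.*

*Proof.* We split each weight into an old value and a recent correction, as in chunkwise algorithms for linear attention [14]. Pairs closer than $16$ are handled directly. For the others use Lemma 3 with $m=R$, so that $a,b=O(R^2)$ and $\sum(a+b)=O(NR)$. Split each block according to the five values of $e_{ij}$, and add that value to $p_i$. Now $\tau_{ij}=p_i+q_j$ on $F$. Below, sums over $i$ are restricted to $(i,j)\in F$.

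Fix $0<\gamma\le1$ and put $\ell=\lceil R^\gamma/16\rceil\le L$. For any integer $H\ge0$, iterating (8) gives

$$\sum_i w_{ij}(t)\sigma_i(t-\tau_{ij})=\sum_i w_{ij}(t-H)\sigma_i(t-\tau_{ij})+\sum_{h=1}^{H}\mathbf g_j(t-h)\cdot\mathbf C^h_j(t), \tag{9}$$

where

$$\mathbf C_j^h(t)=\sum_i\eta_{ij}\,\psi^h_i(t-\tau_{ij}),\qquad \psi_i^h(t)=\sigma_i(t)\,\mathbf f_i(t-h).$$

We will always have $H<2\ell$.

*The correction.* The $\mathbf C^h$ are coupling problems with the same fixed weights $\eta_{ij}$. Under the schedule of Lemma 2, one batch of all of them is a product with dimensions $b,a,O(R^{1+\gamma})$. Apply Lemma 1 with $n=R^2$ and $k=(1+\gamma)/2$. The product costs $O((a+b)R^{2\omega(k)-2+\varepsilon})$. Summing over blocks and dividing by $L$ gives $O(NR^{2\omega(k)-2+\varepsilon})$ per step. Forming the $\psi^h$ and the last sum in (9) takes only $O(NR\ell)$ per step.

*The old weights.* Divide $B$ into $O(R/\ell)$ groups according to $\lfloor q_j/\ell\rfloor$. For one group $B'$, move the common multiple of $\ell$ from the $q_j$ to the $p_i$, so that $0\le q_j<\ell$. The contribution to $I_j(t)$ is zero when $t<q_j$. Otherwise define $\kappa\ge0$ by $\kappa\ell\le t-q_j<(\kappa+1)\ell$, and choose $H$ so that $t-H=(\kappa-1)\ell+q_j$. Then $\ell\le H<2\ell$.

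Put $W^\kappa_{ij}=w_{ij}((\kappa-1)\ell+q_j)$ on $F$, and zero elsewhere. On $F$ we have $W^0_{ij}=w_{ij}(0)$ and

$$W^\kappa_{ij}=W^{\kappa-1}_{ij}+\eta_{ij}\sum_{t'=(\kappa-2)\ell}^{(\kappa-1)\ell-1}\mathbf f_i(t'-p_i)\cdot\mathbf g_j(t'+q_j).$$

This update is a matrix product followed by entrywise operations. The first term on the right of (9) is $\sum_iW^\kappa_{ij}\sigma_i(t'-p_i)$ at $t'=t-q_j$. Its values for $\kappa\ell\le t'<(\kappa+1)\ell$ form a second matrix product. Since $q_j<\ell\le p_i$, both products use only data from before step $\kappa\ell$. We compute them at that step, which is in time for their first use.

Both products have dimensions $a,|B'|,O(\ell)$. By Lemma 1 with $n=\ell^2$ and $k=1/2$, their cost over all groups is

$$O\big(R^\varepsilon(ab+aR\ell+b\ell^2)\big)=O\big((a+b)R^{2+\varepsilon}\big).$$

Summing over blocks and dividing by $\ell$ gives $O(NR^{3-\gamma+\varepsilon})$ per step.

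By (3), the exponent for the correction satisfies $2\omega(k)-2\le1+\gamma+1/(1+\gamma)$. The right side equals $3-\gamma$ at $\gamma=1/\sqrt2$. Summing over shells completes the proof. ∎

### 3.3 Estimation Through Calcium Observation

Mapping a network by least squares or maximum likelihood requires the derivatives of a loss, such as the squared difference between simulated and recorded fluorescence. The backward signals in this calculation are graded, so the bounds above are directly relevant.

**Theorem 4.** *Suppose that the cell functions, the observations and the loss are composed of $O(1)$ differentiable elementary operations per cell and step. Let $C$ be the applicable cost per step from Theorem 1 or 3. For a record of $T\ge\rho$ steps, the exact gradient with respect to all weights, cell parameters, initial states and controls can be computed in $O(|E|+TC)$ operations.*

*Proof.* Our schedules do not depend on the values of the weights or signals, and all arithmetic on the weights has been counted. The loss is therefore computed by a straight-line program of length $O(|E|+TC)$, with the listed quantities as inputs. Reverse mode differentiation computes all partial derivatives of such a program at a constant multiple of its length [15]. ∎

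Direct backpropagation costs $\Theta(T|E|)$. For a fully connected, locally dense network in three dimensions, the cost of a gradient thus falls from $TN^2$ to $TN^{5/3+o(1)}$.

### 3.4 Implementation and Memory Traffic

Buibas and Silva identified data transfer as the limit on dense simulations. The blocks reduce this cost even with ordinary matrix multiplication.

Consider a fast memory of $M$ words and an unlimited slow memory, where signals arrive and results are delivered. Call a simulator *conventional* if it forms every product $w_{ij}\sigma_i(t-\tau_{ij})$ in fast memory and obtains $I_j(t)$ by adding these products in some order. Streaming the weights at each step moves $\Theta(|E|)$ words.

**Theorem 5.** *For a locally dense network in two or three dimensions, and $M$ between a sufficiently large constant and $|E|/2$, the least long-run traffic per step of a conventional simulator is*

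$$\Theta\Big(\frac{|E|}{\min(\sqrt M,\rho)}\Big).$$

*Proof.* Use Lemma 3 with $m=R$, and compute each batch as five ordinary matrix products with square tiles of side $\Theta(\sqrt M)$. A batch moves $O(abL/\sqrt M+ab+(a+b)L)$ words. By (5), shell $R$ moves $O(NR^D/\sqrt M+NR^{D-1})$ words per step. Summing over $R\le\rho$ and adding $O(N)$ for close pairs gives the upper bound.

For the lower bound, every product $w_{ij}\sigma_i(t_0)$ must be formed in the $\lfloor\rho\rfloor+2$ steps starting at $t_0$. At least $|E|-M$ weights are loaded in this window, which gives $\Omega(|E|/\rho)$ per step.

Next, following Hong and Kung [16], cut the run into segments of $M$ transfers. During one segment at most $2M$ weights and $2M$ signal values are available. At most $2M$ sums $I_j(t)$ receive a product, since a partial sum of each must be written out or remain in fast memory.

Call a source heavy if more than $\sqrt{2M}$ of its signal values are available. There are at most $\sqrt{2M}$ heavy sources, and each contributes at most one product to each sum. They account for at most $(2M)^{3/2}$ products. Each weight from any other source enters at most $\sqrt{2M}$ products, which accounts for at most $(2M)^{3/2}$ more. In the long run $|E|$ products are needed per step, so the traffic per step is $\Omega(|E|/\sqrt M)$. ∎

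### 3.5 Consequences for the Standard Test Networks

The test set of [1] places vertices in a box with a minimum distance proportional to $N^{-1/D}$ times its side. Let $N$ grow with this distance, the signal speed and the time step held fixed. The random networks of 10 and 20 percent density, which were the slowest class in [1], are then locally dense with $d=\Theta(N)$. Table 1 applies to them and to every other locally dense network.

| Setting | Direct method | This paper | Lower bound |
|---|---|---|---|
| Three dimensions | $d$ | $d^{2/3+\varepsilon}$ | $d^{2/3}$ |
| Two dimensions | $d$ | $d^{17/32+\varepsilon}$ | $d^{1/2}$ |
| Three dimensions, inhomogeneous medium | $d$ | $d^{4/5+\varepsilon}$ | $d^{2/3}$ |
| Three dimensions, plasticity (8) | $d$ | $d^{0.765}$ | $d^{2/3}$ (at $\eta=0$) |

**Table 1.** Operations per cell and step, up to constant factors.

The sharp exponent rests on (3), but a polynomial saving does not. In three dimensions, (7) with $m=R$ and $k=1/2$ gives $O(N\rho^{2\omega(1/2)-2+\varepsilon})$ whatever the value of $\omega(1/2)$. The earlier bound $\omega(1/2)\le2.042776$ [17] yields $O(d^{0.696})$ per cell, and Strassen's algorithm alone yields $O(d^{0.94})$. Theorems 2 and 5 use no fast matrix multiplication.

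## 4 Discussion

Conduction delays determine how much computation a geometric network requires. A weight must be brought into play about once in the time a signal takes to cross its edge, and in dense three dimensional networks this is essentially sufficient. The saving grows with the delays. If they remain bounded as the network grows, Theorem 2 shows that only a constant factor can be saved.

These results are asymptotic and concern exact arithmetic. We report no implementation or timings. The algorithms behind (3) are not known to be practical at realistic sizes, so the version most likely to be useful now is that of Theorem 5, which needs only standard dense matrix products. Theorem 2 concerns real valued signals. For binary spikes with a firing probability per step below about $d^{-1/3}$, event-driven simulation remains cheaper. Theorem 4 lowers the cost of each iteration of a mapping algorithm and makes no claim about identifiability or convergence.

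The exponents in the last three rows of Table 1 are not known to be optimal. Networks that are sparse within their range, and plasticity rules that clip the weights, also remain to be treated.
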